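# Integral Hopf orders in twisted group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, after a finite extension of scalars and a gauge transformation, every Hopf order of a twisted group algebra $(KG)_J$ lies in a Hopf order of $KG$ over which the twist is defined. It follows that no non-trivial twist of a finite simple group admits a Hopf order over a number ring. More generally, no non-trivial twist of a group algebra that is simple as a Hopf algebra admits one. We give a necessary and sufficient group-theoretic criterion when the Fitting subgroup is abelian. We also exhibit a semisolvable semisimple Hopf algebra with no integral Hopf order. These results answer three questions of Cuadra and Meir.

## 1. Introduction

Throughout, $G$ is a finite group, $K$ is a number field, and $R$ is a ring with $\mathcal O_K\subseteq R\subseteq K$. Such a ring is a localization of $\mathcal O_K$. A *Hopf order* over $R$ is an $R$-lattice closed under all the Hopf algebra operations. A complex Hopf algebra has an *integral Hopf order* if it is the complexification of a Hopf order over the ring of integers of some number field.

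A *twist* of a Hopf algebra $H$ is an invertible $J\in H\otimes H$ such that
$$(1\otimes J)(\mathrm{id}\otimes\Delta)(J)=(J\otimes1)(\Delta\otimes\mathrm{id})(J),\qquad(\varepsilon\otimes\mathrm{id})J=(\mathrm{id}\otimes\varepsilon)J=1.\tag{1}$$
The Hopf algebra $H_J$ is the algebra $H$ with coproduct $\Delta_J=J\Delta(\cdot)J^{-1}$. For a unit $x$ with $\varepsilon(x)=1$, the *gauge transform* of $J$ is $J^x=(x\otimes x)J\Delta(x)^{-1}$. Conjugation by $x$ is an isomorphism $H_J\to H_{J^x}$. A twist is *trivial* if it is gauge equivalent to $1\otimes1$ over the algebraic closure.

For a twist $J$ of $KG$, the Hopf algebra $(KG)_J$ is triangular, with R-matrix
$$\mathcal R_J=J_{21}J^{-1}.$$
Let $d(J)$ be the rank of the tensor $\mathcal R_J$; it is gauge invariant. Suppose $J=\sum\omega(\phi,\psi)e_\phi\otimes e_\psi$ is Movshev's twist for an abelian subgroup $M$ and a non-degenerate cocycle $\omega$ on $\widehat M$. Then $d(J)=|M|$.

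For $N\trianglelefteq G$, let $J_N$ be the image of $J$ in $K[G/N]^{\otimes2}$. We write $O_p(G)$ for the largest normal $p$-subgroup of $G$, and $\mathrm{Fit}(G)=\prod_pO_p(G)$ for the Fitting subgroup.

### Previously known results

All of the following concern Movshev twists from abelian subgroups.

* Cuadra and Meir found the first twists without integral Hopf orders [CM1]. They then treated particular twists of alternating and symmetric groups [CM2].
* Carnovale, Cuadra and Masut [CCM] showed that a Hopf order over $R$ forces $1/|M|\in R$ for the simple groups $\mathrm{PSL}_2(q)$ and ${}^2B_2(q)$, and for $p$-subgroups $M$ of $\mathrm{SL}_2(p^m)$ and $\mathrm{SL}_3(p)$. Using the classification of finite simple groups, they deduced that every non-abelian simple group has *some* twist without an integral Hopf order.
* Further non-existence results cover a twist of $\mathrm{PSL}_{2n+1}(q)$ [CM3] and twists of certain direct products [Ma].
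* An integral Hopf order exists if one factor of a Lagrangian decomposition of $M$ lies in a normal abelian subgroup of $G$ [CM3].

Cuadra and Meir asked the following questions.

1. Can a non-trivial Movshev twist $(\mathbb CG)_J$ that is a simple Hopf algebra have an integral Hopf order? ([CM2]; this is the motivating question of [CCM].)
2. Does every lower-semisolvable semisimple complex Hopf algebra have one? ([CM2].)
3. Up to gauge equivalence, is every Hopf order of $(KG)_J$ a Hopf order $X$ of $KG$ with $J^{\pm1}\in X\otimes X$? ([CM3].)

### New results

In Theorems A–D, $G$ is any finite group and $J$ is any twist. It need not come from an abelian subgroup.

**Theorem A.** *Let $X$ be a Hopf order of $(KG)_J$ over $R$. Let $M\le G$ be any subgroup with $J\in KM\otimes KM$, for instance $M=G$. Then there are a finite extension $K'/K$, a unit $x\in K'M$ with $\varepsilon(x)=1$, and a Hopf order $Z$ of the group algebra $K'G$ over the integral closure $R'$ of $R$ in $K'$, such that*
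$$(J^x)^{\pm1}\in Z\otimes Z\qquad\text{and}\qquad xXx^{-1}\subseteq Z.$$
*One can achieve $Z=x(R'X)x^{-1}$ if and only if $\mathcal R_J\in X\otimes X$.*

Conversely, any such $Z$ is a Hopf order of $(K'G)_{J^x}$. So **$(\mathbb CG)_J$ has an integral Hopf order if and only if $J$ is gauge equivalent to a twist of an integral Hopf order of $\mathbb CG$.**

Theorem A answers Question 3. Enlarging $X$ can be necessary: take $G$ abelian, $J$ non-trivial and $X=\mathcal O_KG$, and apply Lemma 1 below.

**Theorem B.** *Suppose $(KG)_J$ has a Hopf order over $R$, and let $p$ be a prime not invertible in $R$. Then $p\nmid d(J_{O_p(G)})$. In particular, if $\mathrm{Fit}(G)=1$, then $1/d(J)\in R$.*

*Consequently, for every finite non-abelian simple group $G$ and every non-trivial twist $J$, the Hopf algebra $(\mathbb CG)_J$ has no integral Hopf order.*

This contains the non-existence theorems of [CCM] and replaces "some twist" by "every non-trivial twist". The proof does not use the classification of finite simple groups.

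**Theorem C.** *Suppose $H=(\mathbb CG)_J$ has an integral Hopf order. Then $G$ has a nilpotent normal subgroup $N$ such that $J_N$ is trivial and $H$ has a normal Hopf subalgebra of dimension $|N|$ with quotient $\mathbb C[G/N]$. If $J$ is non-trivial, then $H$ is not simple.*

So the answer to Question 1 is always negative. Every complex semisimple triangular Hopf algebra is a twist of a group algebra [EG]. Hence the only simple ones with an integral Hopf order are the group algebras of simple groups.

**Theorem D.** *If $J_N$ is trivial for some abelian $N\trianglelefteq G$, then $(\mathbb CG)_J$ has an integral Hopf order. Hence, when $\mathrm{Fit}(G)$ is abelian, $(\mathbb CG)_J$ has an integral Hopf order if and only if $J_{\mathrm{Fit}(G)}$ is trivial.*

For a Movshev twist, $J_N$ is trivial exactly when $\omega$ is symmetric on the characters of $M$ that are trivial on $M\cap N$. Thus Theorem D extends the existence theorem of [CM3] for the complex Hopf algebra, and gives a converse when $\mathrm{Fit}(G)$ is abelian.

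**Theorem E.** *There is a complex semisimple Hopf algebra of dimension $2^9$, a twist of the group algebra of a $2$-group, that has no integral Hopf order.*

Semisimple Hopf algebras of prime power dimension are lower-semisolvable [MW], so the answer to Question 2 is negative. Theorem E also shows that the criterion of Theorem D fails in general when $\mathrm{Fit}(G)$ is non-abelian. We do not obtain a purely group-theoretic criterion in that case.

To prove Theorem A, we enlarge $X$ so that it contains the R-matrix and show that its reduction modulo each prime is Tannakian. We then lift the fibre functor to characteristic zero and globalize. Untwisting an order was used for one twist of $S_8$ in [CM2]. The possible relevance of normal $p$-subgroups was suggested in [CCM].

## 2. Preliminaries

We use the following known results.

**(P1) Orders** [CM1, §1], [CM2, §2]. The dual lattice $X^\star$ of a Hopf order $X$ is a Hopf order. So are the image of $X$ in a quotient Hopf algebra and its intersection with a Hopf subalgebra. The order $X$ contains all group-like elements. If $F$ is a twist of $H$ with $F^{\pm1}\in X\otimes X$, then $X$ is a Hopf order of $H_F$.

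**(P2) Twists.** A twist $J$ of $KG$ is trivial if and only if $\mathcal R_J=1$, equivalently $d(J)=1$. This is the uniqueness of symmetric fibre functors [DM, Theorem 3.2].

Over an algebraically closed field of characteristic zero, gauge classes of twists correspond to conjugacy classes of subgroups with a non-degenerate $2$-cohomology class [EG]. So every complex twist is gauge equivalent to one over a number field. An isomorphism over $\mathbb C$ between Hopf algebras defined over a number field can be replaced by one over a finite extension, by the Nullstellensatz. Questions about integral Hopf orders of $(\mathbb CG)_J$ therefore reduce to questions about $(KG)_J$ for large $K$.

**(P3) Hopf algebras** (see [Ra]). Let $H$ be semisimple of characteristic zero. Its antipode is an involution. The unique integral of $H^*$ with value $1$ at $1$ is $\chi_{\rm reg}/\dim H$. By the Nichols–Zoeller theorem, the dimension of a Hopf subalgebra divides $\dim H$. Also, the left and the right coinvariants of a Hopf surjection $H\to\bar H$ both have dimension $\dim H/\dim\bar H$.

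If $(H,\mathcal R)$ is quasitriangular, then
$$r\colon H^{*\rm cop}\to H,\qquad r(f)=(f\otimes\mathrm{id})\mathcal R,$$
is a Hopf algebra map. Moreover, $f\otimes h\mapsto r(f)h$ is a Hopf surjection from the Drinfeld double onto $H$.

**(P4) The Frobenius functor** (Etingof–Ostrik [EO]). Let $k$ be algebraically closed of characteristic $p$. The Verlinde category $\mathrm{Ver}_p$ has simple objects $\mathbb L_1=\mathbf 1,\dots,\mathbb L_{p-1}$, of Frobenius–Perron dimensions
$$[i]=\frac{\sin(\pi i/p)}{\sin(\pi/p)}\ge1.$$
Let $U$ be an object of a finite symmetric tensor category $\mathcal C$ over $k$. Let $c$ be the cyclic permutation of $U^{\otimes p}$, and put $\partial=1-c$. Define
$$\mathrm{Fr}(U)=\bigoplus_{i=1}^{p-1}\mathrm{Fr}_i(U)\boxtimes\mathbb L_i,\qquad\mathrm{Fr}_i(U)=\frac{\ker\partial\cap\operatorname{im}\partial^{i-1}}{\ker\partial\cap\operatorname{im}\partial^{i}}.$$
Then $\mathrm{FPdim}\,\mathrm{Fr}(U)\le\mathrm{FPdim}\,U$. The objects for which equality holds form a tensor subcategory $\mathcal C_{\rm ex}$, closed under subquotients. If $\mathcal C_{\rm ex}=\mathcal C$, then $\mathcal C$ is Frobenius exact and admits an exact faithful symmetric tensor functor to $\mathrm{Ver}_p$.

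**(P5) Rumely's local–global principle** [Ru], [MB]. Let $T$ be an integral affine $R$-scheme of finite type. Suppose that $T\to\operatorname{Spec}R$ is surjective and has geometrically irreducible generic fibre. Then $T$ has a point over the integral closure of $R$ in some finite extension of $K$.

**Lemma 1.** *The integer $d(J)$ divides $|G|$. In the basis $G\times G$, the coefficient of $1\otimes1$ in $\mathcal R_J$ is $1/d(J)$.*

*Proof.* Put $H=(KG)_J$. The Hopf subalgebra $A=r(H^*)$ has dimension $d(J)$, which therefore divides $|G|$.

Let $\delta_1\in H^*$ take the coefficient of $1\in G$. Then $\delta_1=\chi_{\rm reg}/|G|$ is the normalized integral of $H^*$. So $\Lambda=r(\delta_1)$ is an integral of $A$ with $\varepsilon(\Lambda)=1$. Thus $A$ is semisimple, and $\Lambda$ has trace $1$ in the regular representation of $A$. The restriction $\delta_1|_A$ is the normalized integral of $A^*$. Hence
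$$(\delta_1\otimes\delta_1)\mathcal R_J=\delta_1(\Lambda)=1/\dim A.\qquad∎$$

Call a Hopf order $Y$ of $(KG)_J$ *triangular* if $\mathcal R_J\in Y\otimes Y$. In that case $\mathcal R_J^{-1}=(\mathcal R_J)_{21}$ also lies in $Y\otimes Y$.

**Lemma 2.** *Every Hopf order $X$ of $(KG)_J$ is contained in a triangular one.*

*Proof.* The operations of the Drinfeld double are composites of those of $X$ and $X^\star$. So $X^\star\otimes X$ is a Hopf order of the double. Its image $Y=r(X^\star)X$ is a Hopf order containing $X$. By the dual basis lemma, $\mathcal R_J\in X\otimes r(X^\star)\subseteq Y\otimes Y$. ∎

Let $Y$ be triangular and let $A$ be a commutative $R$-algebra. An *untwisting of $Y$ over $A$* is a twist $F$ of $Y_A=Y\otimes_RA$ such that
$$F_{21}\mathcal R_J=F.$$
Then $(Y_A)_F$ is cocommutative. Equip $Y_A$-modules with the symmetry $\text{flip}\circ\mathcal R_J$, and $(Y_A)_F$-modules with the ordinary flip. The identity on modules, with tensor structure given by $F$, is a symmetric monoidal equivalence between these categories. Over any field containing $K$, the element $J^{-1}$ is an untwisting.

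## 3. Untwisting at one prime

Let $Y$ be a triangular Hopf order of $(KG)_J$, and put $n=|G|$. Let $\mathfrak p$ be a prime of $R$ above $p$. Let $\mathcal O$ be the strict henselization of $R_{\mathfrak p}$. It is a discrete valuation ring, with uniformizer $\varpi$, fraction field $E$, and algebraically closed residue field $k$. In this section we write $Y$ for $Y_{\mathcal O}$.

**Proposition 3.** *$Y$ has an untwisting over $k$.*

*Proof.* Let $\mathcal C$ be the category of finite-dimensional $Y_k$-modules. It is a finite symmetric tensor category in which $\mathrm{FPdim}=\dim$. Let $U=Y_k$ be the regular module.

The symmetric group $\mathfrak S_m$ acts on the free $\mathcal O$-module $Y^{\otimes m}$ through the symmetry. Over $E$ there is an untwisting, so there this action is isomorphic to the usual action on $(E^n)^{\otimes m}$.

*Step 1: $\mathcal C$ is Frobenius exact.* Over $E$, the fixed space of the $p$-cycle $c$ on $Y^{\otimes p}$ has dimension $n+(n^p-n)/p$. The dimension of a kernel cannot drop under reduction. Let $m_i$ be the number of Jordan blocks of size $i$ of $1-c$ on $U^{\otimes p}$, for $1\le i\le p$. Then
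$$\sum_im_i\ge n+\frac{n^p-n}{p},\qquad\sum_iim_i=n^p.$$
Hence
$$(p-1)\sum_{i<p}m_i\ \ge\ \sum_i(p-i)m_i\ \ge\ (p-1)n.$$
Since $\dim\mathrm{Fr}_i(U)=m_i$, we obtain
$$\mathrm{FPdim}\,\mathrm{Fr}(U)=\sum_{i<p}m_i[i]\ge n=\mathrm{FPdim}\,U.$$
By (P4), $U\in\mathcal C_{\rm ex}$. Every object is a quotient of a direct sum of copies of $U$, so $\mathcal C_{\rm ex}=\mathcal C$. We get a symmetric tensor functor $\Psi\colon\mathcal C\to\mathrm{Ver}_p$. It preserves Frobenius–Perron dimensions [EGNO, §4.5].

*Step 2: $\Psi$ takes values in vector spaces.* For $p=2$ we have $\mathrm{Ver}_2=\mathrm{Vec}$, so let $p$ be odd. The function
$$\sigma(W)=\mathrm{FPdim}\,S^2W-\mathrm{FPdim}\,\Lambda^2W$$
is additive on direct sums.

Recall that $\mathrm{Ver}_p$ is the semisimplification of the category of tilting $\mathrm{SL}_2$-modules, and that $\mathbb L_i$ is the image of the simple module of highest weight $i-1$. The image of a tilting module $T$ has Frobenius–Perron dimension $\mathrm{ch}_T(q)$, where $q=e^{\pi\sqrt{-1}/p}$. Since $\mathrm{ch}_{S^2T}(q)-\mathrm{ch}_{\Lambda^2T}(q)=\mathrm{ch}_T(q^2)$, we have
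$$\sigma(\mathbb L_i)=\frac{\sin(2\pi i/p)}{\sin(2\pi/p)}=[i]\,\frac{\cos(\pi i/p)}{\cos(\pi/p)}.$$
This equals $[i]$ for $i=1$ and is strictly smaller for $i>1$.

The idempotents $(1\pm(12))/2$ on $Y^{\otimes2}$ have the same ranks over $k$ as over $E$, namely $n(n\pm1)/2$. So $\sigma(\Psi U)=n=\mathrm{FPdim}\,\Psi U$, which forces $\Psi U\cong\mathbf 1^{\oplus n}$. By exactness, $\Psi$ sends every object to a multiple of $\mathbf 1$.

Thus $\Psi$ is a symmetric fibre functor on $\mathcal C$. Every fibre functor on $\mathcal C$ is isomorphic to the forgetful functor with tensor structure given by a twist $F_0$ [EGNO, §5.14]. Symmetry of the functor says that $F_0$ is an untwisting. ∎

The next proof follows the pattern of Deligne's construction of fibre functors from symmetric algebras [De].

**Proposition 4.** *$Y$ has an untwisting over some discrete valuation ring $\mathcal O'\supseteq\mathcal O$ with uniformizer $\varpi$.*

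*Proof.* Fix an untwisting $F_0$ over $k$. Then $(Y_k)_{F_0}$ is the group algebra of a finite $k$-group scheme $\mathbb G_0$ of order $n$.

*Step 1: a flat symmetric algebra.* Let $V=Y^{\oplus n}$, and form the coinvariants
$$S=\bigoplus_{m\ge0}(V^{\otimes m})_{\mathfrak S_m}.$$
This is a commutative algebra in the symmetric category of $Y$-modules, and its formation commutes with base change.

The untwistings $J^{-1}$ and $F_0$ turn $S_E$ and $S_k$ into the ordinary polynomial rings $\mathrm{Sym}(V_E)$ and $\mathrm{Sym}(V_k)$, with their actions of $G$ and $\mathbb G_0$. Both rings have $n^2$ variables. So each graded piece of $S$ has the same dimension over $E$ and over $k$, and is therefore free over $\mathcal O$.

By the counit condition, untwisting does not change a product in which one factor is invariant. Hence the ring of invariants $C=S^Y$ is central in $S$, and $C\otimes E=\mathrm{Sym}(V_E)^G$. In particular $C$ is a domain.

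Since $C\cap\varpi S=\varpi C$, the ring $C/\varpi C$ embeds in $\mathrm{Sym}(V_k)^{\mathbb G_0}$. So $\varpi C$ is a prime ideal. Moreover $\bigcap_j\varpi^jC=0$. Therefore
$$\mathcal O'=C_{(\varpi)}$$
is a discrete valuation ring with uniformizer $\varpi$. Let $k'$ be its residue field. Put
$$Y'=Y\otimes_{\mathcal O}\mathcal O',\qquad B=S\otimes_C\mathcal O'.$$
Then $B$ is a commutative algebra in the category of $Y'$-modules, and it is torsion-free over $\mathcal O'$.

*Step 2: $B$ is free of rank $n$, and its reduction is a torsor.* After untwisting, $B[1/\varpi]$ is the fraction field of $\mathrm{Sym}(V_E)$. Since $G$ acts faithfully, this field has degree $n$ over its $G$-invariant subfield $\mathcal O'[1/\varpi]$. So $B$ has rank $n$. Elements that are linearly independent modulo $\varpi$ are linearly independent, so $\dim_{k'}B/\varpi B\le n$.

After untwisting, $B/\varpi B$ is a localization of $\mathrm{Sym}(V_k)$. It is a domain of finite dimension over $k'$, so it is the whole fraction field $\Phi$ of $\mathrm{Sym}(V_k)$.

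The regular representation of $\mathbb G_0$ is faithful. Hence $\mathbb G_0$ acts freely on the affine open subset of $V_k^*=(Y_k^*)^{\oplus n}$ consisting of bases. The quotient map of a free action of a finite group scheme is a torsor [Mu, §12]. Passing to the generic point, $\operatorname{Spec}\Phi$ is a $\mathbb G_0$-torsor over $\Phi^{\mathbb G_0}$, and $[\Phi:\Phi^{\mathbb G_0}]=n$. Since $k'\subseteq\Phi^{\mathbb G_0}$ and $[\Phi:k']\le n$, we conclude that
$$k'=\Phi^{\mathbb G_0},\qquad\dim_{k'}B/\varpi B=n.$$
Lift a basis of $B/\varpi B$ to $B$. It spans a free submodule $B_0$ of full rank with $B_0\cap\varpi B=\varpi B_0$. So $B/B_0$ is both torsion and torsion-free, and $B=B_0$.

*Step 3: the twist.* Let $D$ be the dual of $B$ in the rigid symmetric category of $Y'$-modules that are finite free over $\mathcal O'$. It is a cocommutative coalgebra in that category.

The torsor of Step 2 becomes trivial over an algebraic closure $\bar k'$ of $k'$. So, after untwisting, $D\otimes\bar k'$ is the group algebra of $\mathbb G_0$ over $\bar k'$, with its regular action and its own coproduct. This has two consequences.

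(i) $D$ is free of rank one over $Y'$. This holds over $\bar k'$, hence over $k'$ by the Noether–Deuring theorem. It then holds over $\mathcal O'$ by Nakayama's lemma and equality of ranks.

(ii) $\Delta_D(D)$ generates $D\otimes D$ as a $Y'\otimes Y'$-module. By Nakayama's lemma this can be checked over $\bar k'$. It is unaffected by untwisting, which multiplies $\Delta_D$ by a unit. For the group algebra it follows from $\Delta(1)=1\otimes1$.

Choose a free generator $z$ of $D$. The counit $\varepsilon_D$ is non-zero modulo $\varpi$, and $\varepsilon_D(yz)=\varepsilon(y)\varepsilon_D(z)$. So $\varepsilon_D(z)$ is a unit, and we may assume it is $1$. Write
$$\Delta_D(z)=T(z\otimes z),\qquad T\in Y'\otimes Y'.$$
By (ii), $T$ is left invertible, hence invertible. Coassociativity and cocommutativity of $D$ read
$$(\Delta_J\otimes\mathrm{id})(T)(T\otimes1)=(\mathrm{id}\otimes\Delta_J)(T)(1\otimes T),\qquad\mathcal R_JT=T_{21}.$$
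The counit axiom gives $(\varepsilon\otimes\mathrm{id})T=(\mathrm{id}\otimes\varepsilon)T=1$. These identities say that $T^{-1}$ is an untwisting. ∎

## 4. Proof of Theorem A

By Lemma 2, choose a triangular Hopf order $Y\supseteq X$. Take $Y=X$ if $X$ is already triangular. The lattice $Y_M=Y\cap KM$ is a direct summand of $Y$, so it is a triangular Hopf order of $(KM)_J$.

The untwistings of $Y_M$ are the points of an affine $R$-scheme $\mathcal T$ of finite type. Indeed, the pairs $(F,F^{-1})$ are cut out by polynomial equations in the vector bundle $(Y_M\otimes Y_M)^{\oplus2}$.

Over $\bar K$, an element $F$ is an untwisting if and only if $FJ$ is a twist of $\bar KM$ with $\mathcal R_{FJ}=1$. By (P2), this means that
$$FJ=(y\otimes y)\Delta(y)^{-1}\tag{2}$$
for some unit $y\in\bar KM$ with $\varepsilon(y)=1$. These $y$ form an irreducible variety. So the generic fibre of $\mathcal T$ is non-empty and geometrically irreducible.

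Let $\mathcal T'$ be the closure of the generic fibre, with its reduced structure. For each non-zero prime $\mathfrak p$ of $R$, Proposition 4 applied to $Y_M$ gives a morphism $\operatorname{Spec}\mathcal O'\to\mathcal T$. It sends the generic point into the generic fibre and the closed point into the fibre over $\mathfrak p$. Hence $\mathcal T'\to\operatorname{Spec}R$ is surjective.

By (P5), there is an untwisting $F$ of $Y_M$ over the integral closure $R'$ of $R$ in a finite extension $K'$. Enlarging $K'$, we may assume that (2) holds with $y\in K'M$.

Since $F^{\pm1}\in R'Y\otimes R'Y$, the lattice $R'Y$ is a Hopf order of $(K'G)_{FJ}$. Put $x=y^{-1}$, so that $(FJ)^x=1\otimes1$. Then $Z=x(R'Y)x^{-1}$ is a Hopf order of $K'G$ containing $xXx^{-1}$. Moreover
$$J^x=(x\otimes x)F^{-1}(x\otimes x)^{-1}$$
is a unit of $Z\otimes Z$.

If $X$ is triangular, then $Z=x(R'X)x^{-1}$ by construction. Conversely, suppose this equality holds for some $x$ and $Z$ as in the theorem. Since $\mathcal R_{J^x}=(x\otimes x)\mathcal R_J(x\otimes x)^{-1}$ lies in $Z\otimes Z$, we get $\mathcal R_J\in R'(X\otimes X)$. As $R'\cap K=R$, it follows that $\mathcal R_J\in X\otimes X$. ∎

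## 5. Proof of Theorem B

Part (b) of the next lemma is needed only for Theorem C.

**Lemma 5.** *Let $\mathcal O$ be the ring of integers of a finite extension $E$ of $\mathbb Q_p$, with residue field $k$. Let $Z$ be a Hopf order of $EG$ over $\mathcal O$. Then $G$ has a normal $p$-subgroup $P$ with the following properties.*

*(a) For every normal subgroup $N\supseteq P$, the image of $Z$ in $E[G/N]$ is $\mathcal O[G/N]$.*

*(b) The conjugation module $EP$ has a $Z$-stable lattice $A$ such that $Z$ acts on every composition factor of $A\otimes k$ through $\mathcal O[G/P]$.*

*Proof.* The scheme $\mathbb G=\operatorname{Spec}Z^\star$ is a finite flat group scheme whose generic fibre is the constant group $G$. Let $\mathbb P$ be its identity component. By the connected–étale sequence [Ta, §3.7], $\mathbb P$ is normal, has $p$-power order and connected special fibre, and $\mathbb G/\mathbb P$ is étale.

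Let $P$ be the generic fibre of $\mathbb P$. The étale group scheme $\mathbb G/\mathbb P$ has constant generic fibre $G/P$, so it is constant. Thus $Z$ maps onto $\mathcal O[G/P]$, which gives (a).

For (b), let $A$ be the coordinate ring of $\mathbb P$, with the conjugation action of $\mathbb G$. It is a $Z$-stable lattice in the permutation module $E^P\cong EP$.

Let $\mathbb P_i$ be the schematic closures of the terms of the lower central series of $P$. By flatness they are normal subgroup schemes of $\mathbb G$, and the commutator map sends $\mathbb P\times\mathbb P_i$ into $\mathbb P_{i+1}$. So the subspaces $\mathrm{Lie}(\mathbb P_{i,k})$ form a $\mathbb G_k$-stable filtration of $\mathrm{Lie}(\mathbb P_k)$ ending in $0$, and $\mathbb P_k$ acts trivially on its successive quotients.

Let $I$ be the augmentation ideal of $A\otimes k$. It is nilpotent, because $\mathbb P_k$ is connected. Each $I^j/I^{j+1}$ is a quotient of $(I/I^2)^{\otimes j}$, and $I/I^2=\mathrm{Lie}(\mathbb P_k)^*$. Hence $\mathbb P_k$ acts trivially on every $\mathbb G_k$-composition factor of $A\otimes k$. This is (b). ∎

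*Proof of Theorem B.* The integers $d(J_N)$ are unchanged by field extensions and gauge transformations. Also, $p$ remains non-invertible in an integral extension of $R$. By Theorem A, we may therefore assume that $J^{\pm1}\in Z\otimes Z$ for a Hopf order $Z$ of $KG$.

Complete at a prime of $R$ above $p$, and apply Lemma 5(a) with $N=O_p(G)$. We get
$$\mathcal R_{J_N}\in\mathcal O[G/N]\otimes\mathcal O[G/N].$$
By Lemma 1, $1/d(J_N)\in\mathcal O$. That is, $p\nmid d(J_N)$.

If $\mathrm{Fit}(G)=1$, it follows that every prime divisor of $d(J)$ is invertible in $R$. For $R=\mathcal O_K$ this gives $d(J)=1$, so $J$ is trivial. The statement over $\mathbb C$ follows by (P2). ∎

## 6. Proof of Theorem C

By (P2) and Theorem A, we may work with $H=(KG)_J$, where $J^{\pm1}\in Z\otimes Z$ for a Hopf order $Z$ of $KG$ over $\mathcal O_K$.

For each prime $p$ dividing $|G|$, choose a prime of $K$ above $p$. Let $Z_p$ be the completion of $Z$ there, and let $N_p$ be the normal $p$-subgroup given by Lemma 5. Put $N=\prod_pN_p$. This is a nilpotent normal subgroup, the direct product of the $N_p$.

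By Lemmas 1 and 5(a), $d(J_N)$ divides $|G|$ and is prime to every such $p$. So $d(J_N)=1$, and $J_N$ is trivial. Let
$$\pi\colon H\to\bar H=(K[G/N])_{J_N}$$
be the projection. Over $\mathbb C$, the Hopf algebra $\bar H$ is isomorphic to $\mathbb C[G/N]$. We must show that the left and right coinvariants of $\pi$ coincide.

View $\bar H^*$ inside $H^*$, and put $L=r(\bar H^*)$. This is a Hopf subalgebra of $H$. Its normalized integral is the idempotent $\ell=r(1_N)$, where $1_N$ is the characteristic function of $N$. Write $\triangleright$ for the linear extension of the conjugation action of $G$ on $KN$.

*Step 1: $L$ acts on $(KN,\triangleright)$ through $\varepsilon$.* Since $\mathcal R_{J_N}=1$, we have $\pi(\ell)=1$.

Fix $p$. By Lemma 5(a), $1_N\in Z_p^\star$, and so $\ell\in Z_p$. Let $A$ be the lattice of Lemma 5(b). The subgroups $N_q$ with $q\ne p$ centralize $N_p$. So $Z_p$ acts on the composition factors of $A\otimes k$ through $\pi$.

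The idempotent $1-\ell$ therefore kills every composition factor. Hence it kills $A\otimes k$, and by Nakayama's lemma it kills $A$. Since $l\ell=\varepsilon(l)\ell$ for $l\in L$, the algebra $L$ acts on $KN_p$ through $\varepsilon$.

Now $KN=\bigotimes_pKN_p$ as a $G$-module. Tensor products formed with $\Delta$ and with $\Delta_J$ are isomorphic as modules, and $\Delta_J(L)\subseteq L\otimes L$. The claim follows.

*Step 2: $L$ commutes with $B=\{b\in H:(\mathrm{id}\otimes\pi)\Delta_J(b)=b\otimes1\}$.* We use the standard map comparing the adjoint actions before and after twisting (cf. [GM]).

For a $G$-module $V$, the map $a_V\colon KN\otimes V\to V$, $u\otimes v\mapsto uv$, is $G$-linear. Write $J^{-1}=\sum s_i\otimes t_i$, and define $\Theta\colon KN\to H$ by $\Theta(u)=\sum(s_i\triangleright u)t_i$. Then
$$a_V\big(J^{-1}(u\otimes v)\big)=\Theta(u)v.$$
From $\Delta(h)J^{-1}=J^{-1}\Delta_J(h)$ we get, in Sweedler notation for $\Delta_J$,
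$$h\,\Theta(u)=\sum\Theta(h_{(1)}\triangleright u)\,h_{(2)}.\tag{3}$$
By Step 1, $L$ commutes with $\Theta(KN)$. It remains to show that $\Theta(KN)=B$.

By (3), $\Theta(h\triangleright u)=\sum h_{(1)}\Theta(u)\mathcal S(h_{(2)})$, where $\mathcal S$ is the antipode of $H$. So $U=\ker\Theta$ is a $G$-submodule. Hence
$$UV=a_V(U\otimes V)=a_V\big(J^{-1}(U\otimes V)\big)=0$$
for every $V$, and $\Theta$ is injective.

Next let $W$ be a $G/N$-module, so that $a_{V\otimes W}=a_V\otimes\mathrm{id}_W$. For $\xi\in V\otimes W$, equation (1) gives
$$\begin{aligned}
\Delta(\Theta(u))J^{-1}\xi&=(a_V\otimes\mathrm{id})\big((\mathrm{id}\otimes\Delta)(J^{-1})(1\otimes J^{-1})(u\otimes\xi)\big)\\
&=(a_V\otimes\mathrm{id})\big((\Delta\otimes\mathrm{id})(J^{-1})(J^{-1}\otimes1)(u\otimes\xi)\big)\\
&=J^{-1}(\Theta(u)\otimes1)\xi.
\end{aligned}$$
Taking $V$ and $W$ to be the regular modules shows that $\Theta(u)\in B$. Since $\dim B=|N|$, we have $\Theta(KN)=B$.

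*Step 3: $B$ is a normal Hopf subalgebra.* The element $\rho=(\pi\otimes\mathrm{id})\mathcal R_J$ lies in $\bar H\otimes L$. For $b\in B$, Step 2 gives
$$(\pi\otimes\mathrm{id})\Delta_J(b)=\rho^{-1}\,(\pi\otimes\mathrm{id})\Delta_J^{\rm op}(b)\,\rho=\rho^{-1}(1\otimes b)\rho=1\otimes b.$$
By dimension, $B$ equals the space of left coinvariants. So $B$ is a subalgebra and a left and right coideal, and it is stable under both adjoint actions. It is therefore a normal Hopf subalgebra of dimension $|N|$, with quotient $\bar H$.

Finally, suppose $(\mathbb CG)_J$ is simple. Then $N=1$ or $N=G$. If $N=1$, then $J=J_N$ is trivial. If $N=G\ne1$, then $G$ is nilpotent and has a central subgroup of prime order. This subgroup spans a central Hopf subalgebra of $(\mathbb CG)_J$, so it equals $G$. Then $J$ is trivial, because $H^2(\widehat G,\mathbb C^\times)=0$ for cyclic $G$. ∎

## 7. Proof of Theorem D

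The "only if" statement follows from Theorem C. For the rest, let $N\trianglelefteq G$ be abelian with $J_N$ trivial. Put $Q=G/N$, and let $\pi\colon\mathbb CG\to\mathbb CQ$ be the projection. Units of $\mathbb CQ$ lift to $\mathbb CG$. So after a gauge transformation we may assume $(\pi\otimes\pi)J=1$.

*Step 1: we may assume $(\pi\otimes\mathrm{id})J=1$.* Let $D$ be the space $\mathbb CG$ with the coproduct $\Delta_D(z)=J\Delta(z)$, which is coassociative by (1). Then $\pi\colon D\to\mathbb CQ$ is a coalgebra map. It defines a grading
$$D=\bigoplus_{q\in Q}D_q,\qquad D_q=\{z:(\pi\otimes\mathrm{id})\Delta_D(z)=q\otimes z\}.$$
We have $D_qg=D_{q\pi(g)}$ for $g\in G$. So $D_1$ is a right $N$-module of dimension $|N|$. By coassociativity, $\Delta_D(D_1)\subseteq D_1\otimes D$.

The map $\beta(z\otimes g)=J\Delta(z)(1\otimes g)$ is a linear bijection of $\mathbb CG\otimes\mathbb CG$. It restricts to a bijection of $D_1\otimes\mathbb CG$, and it satisfies
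$$\beta(zn\otimes n^{-1}g)=\beta(z\otimes g)(n\otimes1)\qquad(n\in N).$$
The $N$-action on the left-hand side is the tensor product of $D_1$ with a free module, so it is free. The action on the right-hand side is that of $D_1^{\oplus|G|}$. Hence $D_1$ is the regular $N$-module.

Write $D_1=u\,\mathbb CN$. Then $D=u\,\mathbb CG$, so $u$ is a unit. Scale it so that $\varepsilon(u)=1$. Applying $\mathrm{id}\otimes\varepsilon$ to $(\pi\otimes\mathrm{id})(J\Delta(u))=1\otimes u$ gives $\pi(u)=1$. Therefore $(\pi\otimes\mathrm{id})J^{u^{-1}}=1$.

*Step 2: the shape of $J$.* Put $\delta=(\pi\otimes\mathrm{id})\Delta$. Applying $\pi\otimes\mathrm{id}\otimes\mathrm{id}$ to (1) gives $1\otimes J=(\delta\otimes\mathrm{id})J$. So
$$J=\sum_{\nu\in\widehat N}e_\nu\otimes j_\nu,$$
where the $e_\nu$ are the primitive idempotents of $\mathbb CN$ and the $j_\nu$ are units of $\mathbb CG$.

Applying $\mathrm{id}\otimes\pi\otimes\mathrm{id}$ to (1) now gives $\delta(j_\nu)=\pi(j_\nu)\otimes j_\nu$. This tensor has rank one, so $j_\nu$ is supported on a single coset $Ng_\nu$. Thus
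$$J=tJ_0,\qquad J_0=\sum_\nu e_\nu\otimes g_\nu,\qquad t\in(\mathbb CN\otimes\mathbb CN)^\times.$$
The element $J_0$ normalizes $\mathbb CN\otimes\mathbb CN$. So $\mathbb CN$ is a commutative Hopf subalgebra of $(\mathbb CG)_J$, on which $\Delta_J=J_0\Delta(\cdot)J_0^{-1}$. It is therefore the function algebra of a finite group $\Gamma$. We regard $t$ as a function $\Gamma\times\Gamma\to\mathbb C^\times$.

*Step 3: making $t$ integral.* Let $K$ be a number field containing the $|N|$-th roots of unity. As in [CM3], $Z=\sum_{\nu,g}\mathcal O_Ke_\nu g$ is a Hopf order of $KG$. The element $J_0$ is a unit of $Z\otimes Z$. So
$$u_1=(1\otimes J_0)(\mathrm{id}\otimes\Delta)(J_0),\qquad u_2=(J_0\otimes1)(\Delta\otimes\mathrm{id})(J_0)$$
are units of $Z^{\otimes3}$. Equation (1) becomes
$$(1\otimes t)(\mathrm{id}\otimes\Delta_J)(t)\,u_1=(t\otimes1)(\Delta_J\otimes\mathrm{id})(t)\,u_2.$$
Hence the coboundary of the $2$-cochain $t$ on $\Gamma$ is $u_2u_1^{-1}$. Its values are eigenvalues of a unit of an order, so they lie in the group $\bar{\mathbb Z}^\times$ of algebraic units.

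Thus $t$ defines a $2$-cocycle on $\Gamma$ with values in $\mathbb C^\times/\bar{\mathbb Z}^\times$. This group is uniquely divisible, so the cocycle is a coboundary. That is, there is $x\in(\mathbb CN)^\times$ such that
$$t'=(x\otimes x)\Delta_J(x)^{-1}t$$
takes values in $\bar{\mathbb Z}^\times$. In particular $\varepsilon(x)=(\varepsilon\otimes\varepsilon)t'$ is an algebraic unit, so we may rescale to get $\varepsilon(x)=1$.

Then $J^x=t'J_0$. After enlarging $K$, this is a unit of $Z\otimes Z$. By (P1), $Z$ is a Hopf order of $(KG)_{J^x}$. ∎

## 8. Proof of Theorem E

Let $G_1$ and $G_2$ be dihedral groups of orders $32$ and $16$, and choose reflections $a\in G_1$ and $b\in G_2$. Put
$$G=G_1\times G_2,\qquad M=\langle a,b\rangle\cong C_2\times C_2,\qquad J=1\otimes1-\tfrac12(1-a)\otimes(1-b).$$
Then $J$ is the Movshev twist of a bicharacter of $\widehat M$, and $J^{-1}=J$. The Hopf algebra $(\mathbb CG)_J$ has dimension $2^9$.

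Suppose it has an integral Hopf order. By Theorem A, for some $K$ there are a unit $x\in KM$ and a Hopf order $Z$ of $KG$ over $\mathcal O_K$ with $(J^x)^{\pm1}\in Z\otimes Z$. Since $M$ is abelian, $\mathcal R_J=\mathcal R_{J^x}\in Z\otimes Z$.

Localize at a prime above $2$, with valuation $v$ normalized by $v(2)=1$. Let $Z_i$ be the image of $Z$ under the projection $\pi_i\colon KG\to KG_i$. It contains $G_i$. Since $(\pi_1\otimes\pi_2)\mathcal R_J=J$, we have
$$\tfrac12(1-a)\otimes(1-b)\in Z_1\otimes Z_2.$$
Write $1-a=\alpha z_1$ and $1-b=\beta z_2$, where $\alpha,\beta$ are scalars and $z_i$ belongs to a basis of $Z_i$. Then
$$v(\alpha)+v(\beta)\ge1.\tag{4}$$

We now argue as in Larson's theory of group valuations [La]. The elements $g\in G_1$ with $g-1\in\alpha Z_1$ form a normal subgroup containing $a$. The normal closure of $a$ is dihedral of order $16$, so this subgroup contains an element $g$ of order $8$. The eigenvalues of $(g-1)/\alpha\in Z_1$ are integral, so
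$$v(\alpha)\le v(\zeta_8-1)=\tfrac14.$$
Likewise, the normal closure of $b$ in $G_2$ contains an element of order $4$, so
$$v(\beta)\le v(\zeta_4-1)=\tfrac12.$$
This contradicts (4). ∎
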